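\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Quark matter conductivity in strong magnetic background
beyond the diffusion approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vr}{{\bf r}}
\newcommand{\val}{\boldsymbol{\alpha}}
\newcommand{\vPi}{\boldsymbol{\Pi}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\maketitle
\begin{abstract}
We calculate the quantum magnetoconductivity of dense quark matter with static
short-range disorder for any ratio of the magnetic length to the mean free
path, keeping the spin, mass and colour of the quarks. In strong field it is
proportional to the logarithm of the field rather than to its square root. The
coefficient is found in closed form and changes sign at $m\simeq0.21\mu$.
Scattering on colour fields removes the square root law in weak field as well.
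\end{abstract}

Nuclei colliding at RHIC and LHC generate magnetic fields $|eB|\gtrsim m_\pi^2$,
and the lifetime of these fields depends on how well quark matter conducts.
Kerbikov \cite{1} (see also \cite{2}) applied the theory of weak localization
to this problem. Using a diffusive Cooperon without spin or colour indices, he
found that the quantum conductivity in strong field follows the law
$|eB|^{1/2}$, known for metals from Ref.~\cite{3}. The spin structure of the
three-dimensional Cooperon has since been worked out for Weyl fermions
\cite{4}, massive Dirac fermions \cite{5} and fermions of arbitrary pseudospin
\cite{6}. These works also arrive at the square root. All of them use the
diffusion approximation, which requires
\be b\equiv|eB|\,l^2\ll1, \label{b}\ee
where $l$ is the mean free path. In quark matter $b$ is not small. In two
dimensions the restriction (\ref{b}) has been lifted both for ordinary
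electrons \cite{7,8,9} and for Dirac fermions \cite{10,11}. We borrow from these
papers the expansion in closed polygons, the non-backscattering diagrams, and
the observation that triangles control the strong field limit. Below we lift
the restriction in three dimensions, for any quark mass and with colour
included. The result for all $b$ is the series (\ref{main}), which is summed in
(\ref{landau}) and (\ref{tri}). The strong field law is
(\ref{log})--(\ref{I}).

The scope of the calculation calls for two comments. First, as in \cite{1},
quantum conductivity means the contribution with one Cooperon. The Lorentz
force, the chiral anomaly and pairing fluctuations give separate terms, which
are not considered. Second, the diagrams are evaluated to leading order in
$1/k_Fl$ at fixed $b$. Bending of trajectories and Zeeman precession are
governed by $|eB|\tau/\mu=b/k_Fl$ and drop out at this order. Thus ``strong
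field'' means $1\ll b\ll k_Fl$.

The model is as follows. We take one flavour with charge $e$, mass $m$ and
chemical potential $\mu\gg T$; different flavours add. The field is directed
along $z$. Quarks move in a weak static Gaussian potential,
\be
H=\val\cdot({\bf p}-e{\bf A})+\beta m+\sum_{a=0}^{8}\phi^a(\vr)\Gamma^a,\qquad
\langle\phi^a(\vr)\phi^{a'}(\vr')\rangle=\gamma\,\delta^{aa'}\delta(\vr-\vr').
\ee
Here $\Gamma^0=\sqrt{1-\kappa}$, and $\Gamma^a=\sqrt{3\kappa/4}\;t^a$ for
$a=1,\dots,8$, with $t^a$ the $SU(3)$ generators, so that
$\sum_a\Gamma^a\Gamma^a=1$. The parameter $\kappa\in[0,1]$ is the fraction of
the scattering rate due to screened chromoelectric fields. Colourless disorder
corresponds to $\kappa=0$. The real part of the self-energy is absorbed into
$\mu$ and $m$. Phase breaking is described by the factor
$\exp(-L/v\tau_\varphi)$ for a closed path of length $L$. We assume that
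$\tau_\varphi<\infty$ or $\kappa>0$, and use the notation
\be
v=\frac{k_F}{\mu},\quad u=\frac m\mu,\quad x=\frac{\mu-m}{\mu+m},\quad
w=\frac{\mu^2-m^2}{\mu^2+m^2}=\frac{2x}{1+x^2},\quad
\frac1{l_*}=\frac1l+\frac1{v\tau_\varphi}.
\ee

We start from the part of the Kubo formula that contains the Cooperon,
\be
\sigma_i=\frac{e^2}{2\pi V}\,\langle{\rm Tr}\,\alpha_iG^R\alpha_iG^A\rangle .
\label{kubo}
\ee
There is no sum over $i$; $i=z$ gives $\sigma_\parallel$ and $i=x$ gives
$\sigma_\perp$. Quarks moving at the Fermi surface in the direction $\vn$ are
selected by the projector $\Lambda(\vn)=(1+u\beta+v\,\val\cdot\vn)/2$. Since
$\tr\Lambda(\vn)\Lambda(\vn')=(1+u^2)(1+w\,\vn\cdot\vn')$, the mean cosine of
the scattering angle is $w/3$. The Born self-energy and the ladder diagrams
therefore give
\be
\frac1l=\frac1{v\tau}=\frac{\gamma\mu^2}{\pi(1+w)},\quad
\eta=\frac{3}{3-w},\quad D=\frac{\eta vl}{3},\quad
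\sigma_0=\frac{e^2k_F^2\,\eta l}{\pi^2}.
\ee
Here $\eta$ is the ladder factor of the current vertex, $D$ is the diffusion
coefficient and $\sigma_0$ is the Drude conductivity of three colours.

At $\vr=r\vn$ with $k_Fr\gg1$ the averaged propagators are
\be
G^{R,A}(\vr)=-\frac{\mu}{2\pi r}\,\Lambda(\pm\vn)\,e^{\pm ik_Fr-r/2l}.
\label{G}
\ee
A dressed current vertex and the two propagators next to it form a block $J$.
Near the Fermi surface $\Lambda\alpha_i\Lambda=v(p_i/p)\Lambda$ and
$G^RG^A=i\tau(G^R-G^A)$, so $J=i\eta l\,(p_i/p)(G^R-G^A)$ for either order of
the propagators. The functions $G^{R,A}(\vr)$ carry momenta $\pm k_F\vn$, hence
\be J(\vr)=i\eta l\,n_i\,[G^R(\vr)+G^A(\vr)]. \label{J}\ee
The magnetic field multiplies (\ref{G}) and (\ref{J}) by the phase
$\exp(ie\int{\bf A}\cdot d{\bf x})$ taken along the straight line.

Three diagrams contain one Cooperon \cite{7,9}. One is the fan diagram. In the
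other two an extra disorder line embraces the retarded or the advanced side of
the fan. Let there be $N$ disorder lines in all, located at
${\bf x}_1,\dots,{\bf x}_N$, with the extra line at ${\bf x}_N$. With colour
matrices suppressed, the strings under the trace (\ref{kubo}) are
\begin{gather}
J_{N1}\,G^R_{12}\cdots G^R_{N-1,N}\;J_{N1}\,G^A_{12}\cdots G^A_{N-1,N},
\label{fan}\\
J_{N-1,N}\,G^R_{N1}G^R_{12}\cdots G^R_{N-1,N}\;
J_{N1}\,G^A_{12}\cdots G^A_{N-2,N-1},
\label{box}
\end{gather}
and (\ref{box}) with $R\leftrightarrow A$. In each of them the quark line runs
twice around the polygon ${\bf x}_1\dots{\bf x}_N$. Terms oscillating as
$e^{\pm2ik_Fr}$ are of higher order in $1/k_Fl$, so every side must be covered
once by $G^R$ and once by $G^A$. After substitution of (\ref{J}) this leaves
two terms in (\ref{fan}) and one term in each of the other two diagrams.

In all four terms the line makes a full turn as $G^R$, starting from some
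corner, and then a full turn as $G^A$. We call this corner the base and number
the sides $\vr_s=r_s\vn_s$ from it. In the two terms of (\ref{fan}) the blocks
$J$ lie both on the first side or both on the last one. In the other two terms
one block lies on the first side and one on the last. The vertices thus add up
to $-\eta^2l^2h_i^2$, where ${\bf h}=\vn_1+\vn_N$. Each side, together with one
factor $\gamma$, supplies $(1+w)e^{-r/l_*}/4\pi lr^2$. The magnetic phases
combine into $\exp(\pm2ieBS_z)$, where
${\bf S}=\frac12\sum_{s<s'}\vr_s\times\vr_{s'}$ is the vector area. Reflection
in the $yz$ plane reverses $S_z$ and leaves the other factors unchanged, so the
phase may be replaced by its cosine. Polygons with $N=2$ have no area. For
$\Delta\sigma_i=\sigma_i(B)-\sigma_i(0)$ we obtain
\be
\Delta\sigma_i=\frac{e^2\eta^2l^2}{2\pi}\sum_{N\ge3}C_N
\int dM_N\;h_i^2\,Y_N\,[1-\cos(2eBS_z)],
\label{main}
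\ee
where
\begin{gather}
dM_N=\delta\Big(\sum_s\vr_s\Big)\prod_{s=1}^N
\frac{e^{-r_s/l_*}\,d^3r_s}{4\pi l\,r_s^2},\\
C_N=\sum_{a_1\dots a_N}\tr\,(\Gamma^{a_1}\cdots\Gamma^{a_N})^2,\\
Y_N=(1+w)^N\tr\,[\Lambda(\vn_1)\cdots\Lambda(\vn_N)
\Lambda(-\vn_1)\cdots\Lambda(-\vn_N)].
\end{gather}
Apart from the check (\ref{diff}), everything below follows from (\ref{main})
without further approximations.

The colour trace is found from the identity
$\tr(MM')=\tr[X(M\otimes M')]$, where $X$ exchanges the two factors. The
matrix $\sum_at^a\otimes t^a$ equals $1/3$ on the sextet ($X=1$) and $-2/3$ on
the antitriplet ($X=-1$). Hence
\be
C_N=6\lambda_6^N-3\lambda_{\bar3}^N,\qquad
\lambda_6=1-\tfrac34\kappa,\qquad\lambda_{\bar3}=1-\tfrac32\kappa .
\label{colour}
\ee
We put $\lambda=\max(|\lambda_6|,|\lambda_{\bar3}|)$, so that
$|C_N|\le9\lambda^N$. Note that $\lambda<1$ for any $\kappa>0$.

For the Dirac trace let $\hat n$ denote $\vn$ contracted with the Pauli
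matrices. In the Dirac representation $\Lambda=UU^\dagger$ with
$U^\dagger(\vn)=(1,\ \sqrt x\,\hat n)/\sqrt{1+x}$. The overlaps
$U^\dagger(\vn)U(\vn')=(1+x\hat n\hat n')/(1+x)$ do not change when both
directions are reversed. Since $1+w=(1+x)^2/(1+x^2)$, we get
\be
Y_N=\tr Q^2,\qquad
Q=\frac{(1+x\hat n_1\hat n_2)\cdots(1+x\hat n_{N-1}\hat n_N)
(1-x\hat n_N\hat n_1)}{(1+x^2)^{N/2}} .
\label{Q}
\ee
Every factor in $Q$ is a real multiple of an $SU(2)$ matrix. Therefore $Y_N$ is
real and
\be
|Y_N|\le2\det Q,\qquad
\det Q=(1-w\,\vn_N\cdot\vn_1)\prod_{s=1}^{N-1}(1+w\,\vn_s\cdot\vn_{s+1}).
\label{det}
\ee

This bound controls the series. For $N\ge4$ at most five factors in $\det Q$
contain $\vn_1,\dots,\vn_4$, and we replace each of them by 2. We write the
weight of a side as $l_*/l$ times a probability density, whose Fourier
transform is $\arctan(ql_*)/ql_*$. The integral over $\vr_1,\dots,\vr_4$ with
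the delta function is a fourfold convolution of this density. It does not
exceed $c/l_*^3$, where $c=(2\pi)^{-3}\int d^3q\,(\arctan q/q)^4<\infty$. The
remaining sides form a normalized Markov chain. Thus
\be
\int dM_N\,|Y_N|\le\frac{64\,c}{l^3}\Big(\frac{l_*}{l}\Big)^{N-3},\qquad N\ge4,
\label{bound}
\ee
for any positive $l_*$. Under our assumptions $\lambda l_*/l<1$, so the series
(\ref{main}) converges geometrically and uniformly in $B$.

The terms with $N\ge4$ can be summed in the Landau basis. Let
$\vPi=-i\nabla-2e{\bf A}$. The operator $e^{-ir\vn\cdot\vPi}$ is a translation
with the doubled magnetic phase. One side of the polygon is therefore
represented by
\be
P=(1+w)\int\frac{d\Omega}{4\pi}\,\Lambda(\vn)\otimes\Lambda(-\vn)
\int_0^\infty\frac{dr}{l}\,e^{-r/l_*-ir\vn\cdot\vPi}.
\label{P}
\ee
Let $P_i$ and $P_{ii}$ be the same integral with an extra factor $n_i$ or
$n_i^2$. Reversing the order of the sides conjugates $Y_N$, which is real, so
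$n_{1i}^2$ and $n_{Ni}^2$ contribute equally to (\ref{main}). A Landau level of
charge $2e$ holds $|eB|/\pi$ states per unit area. The terms with $N\ge4$ then
add up to $\sigma_i'(B)-\sigma_i'(0)$, where
\begin{gather}
\sigma_i'(B)=-\frac{e^2\eta^2l^2|eB|}{\pi^2}\int\frac{dq_z}{2\pi}
\sum_{k=0}^\infty\tr\,\langle k|X\,(P_{ii}\,{\cal C}P+P_i\,{\cal C}P_i)|k\rangle,
\label{landau}\\
{\cal C}=\sum_{N\ge4}C_NP^{N-2}
=\frac{6\lambda_6^4P^2}{1-\lambda_6P}
-\frac{3\lambda_{\bar3}^4P^2}{1-\lambda_{\bar3}P}.
\end{gather}
For $eB>0$ the transverse part of $e^{-ir\vn\cdot\vPi}$ is the oscillator
displacement operator with $\xi=-ir\sqrt{eB}\,(n_x+in_y)$. Its matrix element
from level $k$ to level $k+j$ is
$\sqrt{k!/(k+j)!}\;\xi^je^{-|\xi|^2/2}L_k^j(|\xi|^2)$, and the reverse element
has $-\xi^*$ in place of $\xi$. The azimuthal integration conserves the
difference between $k$ and the total spin projection. So ${\cal C}$ requires
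only the inversion of matrices no larger than $16\times16$.

The inverse exists. If the $r$-integral in (\ref{P}) is replaced by unity, $P$
becomes
\[
P_0=\frac{1+w}{4}\Big[(1+u\beta)\otimes(1+u\beta)
-\frac{v^2}{3}\sum_j\alpha_j\otimes\alpha_j\Big].
\]
At fixed total spin and fixed $\beta\otimes\beta$ this is a $2\times2$ matrix.
Its eigenvalues are
\be
1,\ 0,\ w,\ 0\quad(\mbox{spin }0);\qquad
\tfrac12\big(1\pm\sqrt{1-8w^2/9}\,\big),\ \tfrac23w,\ \tfrac13w
\quad(\mbox{spin }1).
\label{spec}
\ee
The $r$-integral has norm at most $l_*/l$, and $\Lambda\otimes\Lambda$ is a
projector. The Schwarz inequality gives $\|P\|\le(l_*/l)\|P_0\|=l_*/l$, so
$\lambda\|P\|<1$.

It remains to calculate the triangles. Let $\varphi_1,\varphi_2,\varphi_3$ be
the interior angles, with $\varphi_1$ at the base, and let $L$ be the
perimeter. Integration over orientations turns $d^3r_1d^3r_2$ into
$8\pi^2r_1r_2r_3\,dr_1dr_2dr_3$. By the sine theorem the Jacobian from
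$(\ln r_1,\ln r_2,\ln r_3)$ to $(\ln L,\varphi_1,\varphi_2)$ is
$\sum_{s<s'}\cot\varphi_s\cot\varphi_{s'}=1$. Up to the normalized average over
orientations,
\be
dM_3=\frac{e^{-L/l_*}}{8\pi l^3}\,\frac{dL}{L}\,d\varphi_1d\varphi_2,\qquad
|{\bf S}|=fL^2,\qquad f=\frac14\prod_{s=1}^3\tan\frac{\varphi_s}{2}.
\label{M3}
\ee
A triangle is planar, so the factors in (\ref{Q}) commute. At a corner with
angle $\varphi$ the matrix $\hat n\hat n'$ has eigenvalues $-e^{\mp i\varphi}$.
Also ${\bf h}^2=2(1-\cos\varphi_1)$. This gives ${\bf h}^2Y_3=4F$ with
\be
F=\frac{1-\cos\varphi_1}{(1+x^2)^3}\;{\rm Re}
\big[(1+xe^{i\varphi_1})^2(1-xe^{i\varphi_2})^2(1-xe^{i\varphi_3})^2\big].
\label{F}
\ee
Let $y=|S_z|/|{\bf S}|$, which is uniform on $[0,1]$. The vector ${\bf h}$ lies
in the plane of the triangle. At fixed $y$ the average of $h_i^2/{\bf h}^2$ is
therefore $\rho_\parallel=(1-y^2)/2$ or $\rho_\perp=(1+y^2)/4$. The term $N=3$
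of (\ref{main}) becomes
\begin{gather}
\Delta\sigma_i^{(3)}=\frac{e^2\eta^2C_3}{4\pi^2l}\int d\varphi_1d\varphi_2\,F
\int_0^1dy\,\rho_i(y)\,\Phi(2|eB|\,l_*^2fy),
\label{tri}\\
\Phi(z)=\int_0^\infty\frac{dt}{t}\,e^{-t}(1-\cos zt^2).
\end{gather}
Equations (\ref{landau}) and (\ref{tri}) replace Eq.~(4) of Ref.~\cite{1} and
hold for all $b$.

We now pass to strong field. Split $e^{-t}$ in $\Phi$ into the step function
$\theta(1-t)$ and the remainder. The step gives a cosine integral, equal to
$\frac12(\ln z+\gamma_E)+o(1)$, where $\gamma_E$ is the Euler constant. By the
Riemann--Lebesgue lemma the remainder tends to
$\int_0^\infty[e^{-t}-\theta(1-t)]\,dt/t=-\gamma_E$. Using also
$1-\cos\theta\le\theta^2/2$, we have
\be
\Phi(z)=\tfrac12(\ln z-\gamma_E)+o(1)\quad(z\to\infty),\qquad
0\le\Phi(z)\le3z^2 .
\label{Phi}
\ee
It follows that $|\Phi-\frac12\ln z|\le{\rm const}+\frac12\max(0,-\ln z)$.
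Since $F$ is bounded and $\ln f$, $\ln y$ are integrable, the asymptotic form
may be used under the integral in (\ref{tri}). The $y$-integrals are
$\int\rho_i\,dy=1/3$, $\int\rho_\parallel\ln y\,dy=-4/9$ and
$\int\rho_\perp\ln y\,dy=-5/18$.

For $N\ge4$ the weight $h_i^2Y_N\,dM_N$ is absolutely integrable. The area
$S_z$ is a nonconstant polynomial in $\vr_1,\dots,\vr_{N-1}$, so its
distribution has a density. The cosine term in (\ref{main}) then vanishes as
$B\to\infty$ by the same lemma. Owing to (\ref{bound}) this is also true of the
sum over $N$. What is left is $-\sigma_i'(0)$, which is finite and isotropic.
We arrive at the main result: for $b\to\infty$
\be
\Delta\sigma_\parallel=K\Big(\ln b-\frac43\Big)+\sigma_c+o(1),\qquad
\Delta\sigma_\perp=K\Big(\ln b-\frac56\Big)+\sigma_c+o(1),
\label{log}
\ee
where $\sigma_c$ is independent of $B$ and common to both directions, and
\begin{gather}
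K=\frac{3e^2}{8\pi^2l}\,\frac{C_3\,I(w)}{(3-w)^2},\qquad
C_3=3-\frac{81}{8}\kappa^2+\frac{243}{32}\kappa^3,
\label{K}\\
I(w)=\frac{\pi^2}{2}-2-\Big(\frac{\pi^2}{4}+2\Big)w
+\Big(\frac{32}{9}-\frac{\pi^2}{8}\Big)w^2
+\Big(\frac83-\frac{3\pi^2}{8}\Big)w^3 .
\label{I}
\end{gather}

Here $I=\int F\,d\varphi_1d\varphi_2$, and (\ref{I}) is obtained as follows.
Put $Z=e^{i\varphi_1}-e^{i\varphi_2}-e^{i\varphi_3}$. Because the angles add up
to $\pi$, the square bracket in (\ref{F}) equals $(1+xZ-x^2Z^*-x^3)^2$. Its
real part is
\[
1+x^6+2(x+x^5)\,{\rm Re}\,Z+(x^2+x^4)\,{\rm Re}\,(Z^2-2Z)-2x^3(1+|Z|^2),
\]
and ${\rm Re}\,Z^2=\sum_s\cos2\varphi_s-2\,{\rm Re}\,Z$. Let $\{\cdots\}$ denote
the integral with the weight $1-\cos\varphi_1$ over $\varphi_{1,2}>0$,
$\varphi_1+\varphi_2<\pi$. It is symmetric under
$\varphi_2\leftrightarrow\varphi_3$, and elementary integration gives
\begin{gather*}
\{1\}=\frac{\pi^2}{2}-2,\qquad\{\cos\varphi_1\}=2-\frac{\pi^2}{4},\qquad
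\{\cos\varphi_2\}=\{\cos(\varphi_2-\varphi_3)\}=2,\\
\{\cos2\varphi_1\}=-\frac{10}{9},\qquad
\{\cos2\varphi_2\}=\{\cos(\varphi_1-\varphi_2)\}=\frac23 .
\end{gather*}
Consequently
\begin{align*}
(1+x^2)^3I={}&\Big(\frac{\pi^2}{2}-2\Big)(1+x^6)
-\Big(\frac{\pi^2}{2}+4\Big)(x+x^5)\\
&+\Big(\pi^2+\frac{74}{9}\Big)(x^2+x^4)+\Big(\frac{40}{3}-4\pi^2\Big)x^3 .
\end{align*}
The substitution $x+1/x=2/w$ yields (\ref{I}).

The slope $K$ does not depend on $\tau_\varphi$. The colour factor $C_3$ is
positive, its minimum being $1/3$ at $\kappa=8/9$. The derivative of $I$ is a
quadratic without real roots, so $I$ falls monotonically from
$I(0)\simeq2.935$ to $I(1)=20/9-\pi^2/4\simeq-0.245$. It vanishes at
$w\simeq0.9145$, that is at $m\simeq0.21\mu$. Strong field thus raises the
quantum conductivity of heavier quarks and lowers that of lighter ones,
whatever the colour content of the disorder. (The sign change near
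$m=0.3\mu$ found in \cite{5} concerns a different quantity, the summed weight
of the diffusive modes.) Equation (\ref{log}) also shows that the anisotropy
saturates,
\be \Delta\sigma_\perp-\Delta\sigma_\parallel\to K/2, \ee
with a factor $1/2$ that is independent of $m$, $\kappa$ and $\tau_\varphi$.

In the chiral limit the sign can be fixed at every field. At $x=1$ one has
$(1\pm\hat n\hat n')\hat n'=\pm\hat n(1\pm\hat n\hat n')$. Moving $\hat n_1$
through (\ref{Q}) gives $Q\hat n_1=-\hat n_1Q$. Hence $\tr Q=0$ and
$Y_N=-2\det Q\le0$ for every polygon. For $\kappa\le8/9$ we have
$|\lambda_{\bar3}|\le\lambda_6$, so all $C_N$ are positive. Every term of
(\ref{main}) is then negative:
\be
\Delta\sigma_{\parallel,\perp}<0\qquad(m=0,\quad\kappa\le8/9,\quad B\ne0).
\ee
This sign is opposite to that given by the scalar Cooperon of \cite{1}. It
extends the weak field antilocalization of \cite{4} to all $b$.

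Colour also changes the weak field behaviour. Let $\kappa>0$ and choose $l'$
with $l<l'<l/\lambda$. Since $|{\bf S}|\le L^2/4$, we have
$1-\cos(2eBS_z)\le(eB)^2L^4/8$. Furthermore
$L^4e^{-L/l_*}\le{\rm const}\cdot l^4e^{-L/l'}$. Applying (\ref{bound}) with
$l'$ in place of $l_*$, we bound the sum over $N\ge4$ by
${\rm const}\cdot b^2e^2/l$. Directly from (\ref{bound}) it is also bounded by
${\rm const}\cdot e^2/l$. For the triangles (\ref{Phi}) gives
$\Phi(z)\le{\rm const}\cdot\ln(1+z^2)$. Altogether
\be
|\Delta\sigma_i|\le A(\kappa)\,\frac{e^2}{l}\,\ln(1+b^2)
\label{nosqrt}
\ee
for all $b$, with a finite $A(\kappa)$ independent of $m$ and $\tau_\varphi$.
There is no square root singularity even at $\tau_\varphi=\infty$. The reason
is that two quarks cannot form a colour singlet, so every Cooperon mode has a
gap. Magnetic impurities in metals act in a similar way \cite{12}.

Two checks connect these formulas with known results. The first is the
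diffusion limit $b,\ \kappa,\ \tau/\tau_\varphi\ll1$, where long polygons
dominate. From (\ref{Q}), $Y_N=(\chi-1)\det Q$, where $\chi$ is the spin one
character of the rotation defined by $Q$. For $0<w<1$ the list (\ref{spec})
contains a single undamped mode, which corresponds to the term $-1$. At $w=0$
we have $\chi=3$, and at $w=1$ we have $\chi=-1$. So $Y_N$ may be replaced by
$g\det Q$, with $g=2,\,-1,\,-2$ for $w=0$, $0<w<1$, $w=1$ respectively. On a
long polygon $\vn_1$ and $\vn_N$ are independent, and
$\langle h_i^2(1-w\,\vn_N\cdot\vn_1)\rangle=2/(3\eta)$. The remaining factors
describe a random walk with diffusion coefficient $D$. This gives
\be
\sigma_i\simeq-\frac{g\,e^2|eB|D}{\pi^2}\sum_{R=6,\bar3}d_R\int\frac{dq_z}{2\pi}
\sum_k\frac{1}{Dq_z^2+4D|eB|(k+\frac12)+\tau_\varphi^{-1}+(1-\lambda_R)/\tau}
\label{diff}
\ee
with $d_6=6$, $d_{\bar3}=-3$. At $\kappa=0$ it has the form found in \cite{1}.
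For $\kappa+\tau/\tau_\varphi\ll b\ll1$ it yields
$\Delta\sigma=0.605\,g\,e^2|eB|^{1/2}/4\pi^2$ per colour, in agreement with
\cite{3,5}.

The second check concerns the logarithm. For particles without colour, such as
electrons in a metal or a Dirac semimetal, our formulas hold with $C_N=1$. At
$B=0$ the integral over $L$ in (\ref{M3}) is cut off at $L\sim1/k_F$. For $w=0$
the triangles then give the relative correction
$-(\pi^2-4)\ln(k_Fl)/8(k_Fl)^2$. A logarithm at this order, with the factor
$\pi^2-4$, is known from the zero field density expansion of the
nonrelativistic conductivity \cite{13}.

Finally we turn to numbers. For $m=0$ and the values used in \cite{1},
$\tau\simeq1$~fm and $|eB|\simeq m_\pi^2$, one has $b\simeq0.5$. The level
spacing $4D|eB|$ in (\ref{diff}) is then about $1/\tau$, and the diffusion
approximation fails. Such fields lie in the crossover region described by
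(\ref{landau}) and (\ref{tri}); the logarithm requires a larger field or a
longer mean free path. If the scattering is purely chromoelectric, $\kappa=1$,
the window $\kappa\ll b\ll1$ of the square root law is absent. The strong field
slope for light quarks is
\be
\frac{K}{\sigma_0}=\frac{\eta\,C_3\,I}{24\,(k_Fl)^2}\simeq
\begin{cases}-0.046/(k_Fl)^2,&\kappa=0,\\[2pt]
-0.0072/(k_Fl)^2,&\kappa=1.\end{cases}
\ee
At $k_Fl\sim1$ these values are an extrapolation, since diagrams with more than
one Cooperon are then no longer small. Long-range chromomagnetic fields and
dynamical gluons lie outside the model and enter only through $\tau_\varphi$.

\end{document}
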